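\documentclass[10pt,letterpaper]{article}
\usepackage[margin=2cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,mathtools,amsthm}
\usepackage[numbers,sort&compress]{natbib}
\usepackage[colorlinks=true]{hyperref}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}
\newcommand{\R}{\mathbf R}
\newcommand{\Z}{\mathbf Z}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\cL}{\mathcal L}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cP}{\mathcal P}
\newcommand{\cK}{\mathcal K}
\newcommand{\cU}{\mathcal U}
\newcommand{\sr}{\mathsf r}
\newcommand{\eps}{\varepsilon}
\newcommand{\KR}{\mathrm{KR}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
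\title{Wasserstein response of every order for L\'evy laws\\ without a Gaussian factor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A balanced displacement of size $\eps$ in a L\'evy characteristic changes the law by $O(\eps^2)$ in Wasserstein--1 distance when a Gaussian factor is present. We show that this can fail at every nondegenerate pure-jump law on the line, and we find what replaces it. Under a truncated Hartman--Wintner condition, every transport of the characteristic has a Taylor expansion, uniform over Lipschitz tests, once $\eps$ avoids a set of density zero. An expansion of order $n\geq2$ needs only $n$ moments of the velocity. For pure-jump laws of Blumenthal--Getoor index below two, the condition is also necessary for expansions of all orders. In $\R^d$, stable-like jumps give the expansion with a power bound on the exceptional set. That set is empty for symmetric splitting and, on the line, above a sharp H\"older threshold for the velocity. We also obtain the second coefficient of the distance in every dimension under the optimal moment assumption.
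\end{abstract}

\section{Introduction}

Take a tempered stable law on $\R$ and move each part of its variance-weighted jump measure from $y$ to $y+\eps z$. If an independent Gaussian is added, Autran \cite{Autran} expands the resulting law to second order in $\eps$, uniformly over Lipschitz tests, and computes the second coefficient of the distance $W_1$. The tempered stable law already has a smooth density, so one expects the Gaussian to be superfluous. This is false. For suitable bounded velocities and a sequence of values of $\eps$, almost all the displaced mass lands on a lattice, and $W_1$ detects the lattice spacing. Theorem~\ref{thm:failure} shows that this happens at every nondegenerate pure-jump law.

Our main result, Theorem~\ref{thm:line}, says that such values of $\eps$ are rare. If the L\'evy measure $N$ satisfies
\begin{equation}\label{eq:T}\tag{T}
 \lim_{|\xi|\to\infty}\frac1{\log|\xi|}
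 \int_{\{|y|\geq|\xi|^{-\delta}\}}(1-\cos\xi\cdot y)\,N(\dd y)=\infty
 \qquad\text{for every }\delta>0,
\end{equation}
then on the line the expansion holds outside a set of parameters of density zero, to every order allowed by the moments of the velocity. No regularity of the velocity is assumed. For pure-jump laws of index below two, \eqref{eq:T} is necessary as well. Theorem~\ref{thm:stable} treats stable-like jumps in $\R^d$, and Theorem~\ref{thm:regular} gives cases with no exceptional parameter. The results are also new when there is a Gaussian factor. Corollary~\ref{cor:Gaussian} gives the signed second coefficient of $W_1$ in every dimension, lowers the third displacement moment to the optimal second one, and removes the assumption of finite variance.

\paragraph{Related work.}
The closest results are \cite[Theorems~3--5 and~F.1]{Autran}, which all assume a nondegenerate Gaussian factor. On the line they also assume finite variance and, unless the first response cancels, a third displacement moment. In $\R^d$ they assume a finite L\'evy measure on an annulus and bounded velocities, and give no signed second coefficient. We take from that paper the lifts, the use of exponent interpolation, and the use of analyticity. Interpolation goes back to Houdr\'e, P\'erez-Abreu and Surgailis \cite{HPS}, and weighted testing with external regularization to Breton and Privault \cite{BP}. Last \cite{Last} expands Poisson functionals under dominated changes of intensity. The comparisons in \cite{MR,Knopova} cover pure-jump models and give bounds rather than expansions. For the Hartman--Wintner condition see \cite{HW,KS}.

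Lattice obstructions are classical for Edgeworth expansions, where weak Cram\'er conditions and Diophantine arguments give results for typical parameters \cite{AP,Bobkov}. Here the measure being moved is arbitrary and only the scalar $\eps$ is typical. In $\R^d$ we combine dissociated tuples, as used by Tao and Vu \cite{TV}, with the nondivergence theorem of Kleinbock and Margulis \cite{KM}. The scalar coefficient uses Danskin's argument \cite{Danskin} and the eikonal property of Kantorovich potentials, familiar from Evans and Gangbo \cite{EG}.

\paragraph{Organization.}
Section~\ref{sec:method} defines lifts and responses. Section~\ref{sec:response} reduces the expansion to a frequency condition. Section~\ref{sec:jump} removes the Gaussian factor, and Section~\ref{sec:regular} treats lifts with no exceptional parameter. Full proofs occupy the appendices.

\section{Lifted paths and the response method}\label{sec:method}

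\subsection{Notation and function spaces}

All laws are infinitely divisible on $\R^d$ and have a finite first moment. The triplet $(m,V,N)$ is fully compensated, so the generator is
\[
 \cL f(x)=m\cdot\nabla f(x)+\tfrac12\tr\bigl(V\nabla^2f(x)\bigr)
 +\int[f(x+y)-f(x)-y\cdot\nabla f(x)]N(\dd y).
\]
With $\chi_\xi(x)\coloneqq e^{i\xi\cdot x}$, put $\Psi(\xi)\coloneqq\cL\chi_\xi(0)$, $\varphi\coloneqq e^\Psi$ and $\psi\coloneqq-\operatorname{Re}\Psi$. The Hartman--Wintner condition is
\begin{equation}\label{eq:HW}\tag{HW}
 \psi(\xi)/\log|\xi|\longrightarrow\infty\qquad\text{as }|\xi|\to\infty.
\end{equation}
It says that $\varphi$ decays faster than every power, and it follows from \eqref{eq:T}.

For a linear functional $\sr$ on Lipschitz functions, let $\norm\sr_\KR\coloneqq\sup_{\Lip(h)\leq1}|\langle h,\sr\rangle|$. Then $W_1(\lambda,\lambda')=\norm{\lambda-\lambda'}_\KR$ and $|\langle\chi_\xi,\sr\rangle|\leq|\xi|\norm\sr_\KR$. On the line, the KR norm of a difference of laws is the $L^1$ distance between their distribution functions.

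Let $\cF$ be the space of smooth $f$ for which $|f|_s\coloneqq\max_{1\leq|\gamma|\leq s}\norm{\partial^\gamma f}_\infty$ is finite for every $s$. An \emph{operator} is a linear map $\cA:\cF\to\cF$ commuting with translations and derivatives. We set $\norm\cA_s\coloneqq\sup_{|f|_s\leq1}\norm{\cA f}_\infty$, so that
\begin{equation}\label{eq:product}
 \norm{\cA\cA'}_{s+s'}\leq\norm\cA_s\norm{\cA'}_{s'}.
\end{equation}
Lebesgue measure is written $|E|$. A set $E\subset\R$ has \emph{density zero} if $|E\cap[-r,r]|=o(r)$ as $r\downarrow0$. Constants $c,C>0$ may change from line to line.

\subsection{Jets and responses}

A \emph{path} is a family $(\lambda_\eps)_{\eps\in I}$, where $I\subset[-1,1]$ contains $0$ and accumulates there. Limits are taken in $I$, and symbols without subscript refer to $\eps=0$. The path has an \emph{$n$-jet} if there are $s\geq2$ and operators with $\norm{\cA_j}_s<\infty$ such that
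\[
 \Bigl\lVert\cL_\eps-\cL-\sum_{j=1}^n\eps^j\cA_j\Bigr\rVert_s=o(|\eps|^n).
\]
It has a \emph{response of order $n$} if there are functionals $\sr_j$ of finite KR norm such that
\begin{equation}\label{eq:response}
 \Bigl\lVert\lambda_\eps-\lambda-\sum_{j=1}^n\eps^j\sr_j\Bigr\rVert_\KR=o(|\eps|^n).
\end{equation}
A statement along a subset of $I$ refers to the restricted path. It is void if that subset does not accumulate at $0$.

\subsection{Weighted and raw lifts}

\paragraph{Weighted lifts.}
For a unit vector $\omega$ and $y\in\R$, put
\[
 \Phi_{f,x}(\omega,y)\coloneqq\int_0^1(1-u)\,\omega^\top\nabla^2f(x+uy\omega)\,\omega\dd u.
\]
Let $\Pi(\dd\omega,\dd y,\dd z)$ be a positive measure and $\eta(\dd\omega,\dd y)$ a signed measure, with $z\in\R$ and $(1+|y|)^{-1}$ integrable under $\Pi$ and $|\eta|$. For $\alpha\in\R^d$, set
\begin{equation}\label{eq:weighted}
 \Gamma_\eps\coloneqq(\omega,y+\eps z)_\#\Pi+\eps\eta,\qquad
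 \cL_\eps f(x)\coloneqq(m+\eps\alpha)\cdot\nabla f(x)+\int\Phi_{f,x}\dd\Gamma_\eps.
\end{equation}
Unit mass at $y\ne0$ gives jumps $y\omega$ at rate $y^{-2}$, and unit mass at $y=0$ gives Gaussian covariance $\omega\omega^\top$. The displacement moments are
\[
 M_n\coloneqq\int\frac{|z|^n}{1+y^2}\dd\Pi.
\]
On the line we take $\omega=1$, so that $\Gamma=V\delta_0+y^2N$. This includes the lifts of \cite[Section~3]{Autran}.

\paragraph{Raw lifts.}
Here $y,z\in\R^d$, and $|y|^2\wedge|y|$ is integrable under $\Pi(\dd y,\dd z)$ and $|\eta|(\dd y)$. For a symmetric matrix $V'$, the triplet and the moments are
\[
 \bigl(m+\eps\alpha,\ V+\eps V',\ (y+\eps z)_\#\Pi+\eps\eta\bigr),
 \qquad M_n\coloneqq\int(|z|^2+|z|^n)\dd\Pi,
\]
with jump mass at the origin discarded. This includes the lifts of \cite[Appendix~F]{Autran}.

A \emph{lift} is a path of either kind with $M_2<\infty$. Its parameters are taken among those for which $\Gamma_\eps$, or the raw covariance and jump measure, are nonnegative. For a weighted lift with $\eta=0$ we take $I=[-1,1]$. By Lemma~\ref{lem:jets}, a lift with $M_n<\infty$, $n\geq2$, has an $n$-jet.

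\section{Response under a frequency condition}\label{sec:response}

\subsection{Expansions of every order}

The perturbed laws need not have densities. We ask only that they look smooth down to the scale $|\eps|^\theta$: for every $A>0$ there is $C_A$ such that
\begin{equation}\label{eq:C}\tag{$\mathrm C_\theta$}
 |\varphi_\eps(\xi)|\leq C_A|\xi|^{-A}
 \qquad\text{for }\eps\in I\setminus\{0\}\text{ and }1\leq|\xi|\leq|\eps|^{-\theta}.
\end{equation}
It suffices to check this for small $\eps$ and large $\xi$. Put $Qh(x)\coloneqq\int h(x+y)\lambda(\dd y)$ and
\[
 \cP_j\coloneqq\sum_{k=1}^j\frac1{k!}\sum_{\substack{j_1+\dots+j_k=j\\j_i\geq1}}\cA_{j_1}\cdots\cA_{j_k}.
\]
Thus $\cP_1=\cA_1$ and $\cP_2=\cA_2+\frac12\cA_1^2$.

\begin{theorem}[Frequency criterion]\label{thm:criterion}
\textup{(a)} A path with an $n$-jet that satisfies \eqref{eq:C} for some $\theta>n$ has a response of order $n$, with $\langle h,\sr_j\rangle=\cP_jQh(0)$.

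\textup{(b)} A path with jets of every order satisfies \eqref{eq:C} for every $\theta$ if and only if each translated path $\lambda_\eps*\delta_{\eps\alpha}$, $\alpha\in\R^d$, has responses of every order.
\end{theorem}

\begin{remark*}
Part (a) is false for $\theta=n$; see the end of Appendix~\ref{proof:criterion}.
\end{remark*}

\paragraph{Proof idea.}
Add a Gaussian whose standard deviation lies between $|\eps|^\theta$ and $|\eps|^n$. It is invisible at order $n$ and damps the frequencies not covered by \eqref{eq:C}. The interpolating laws are then uniformly smooth. The converse comes from testing on characters. Appendix~\ref{proof:criterion} gives the details.

\subsection{The second coefficient of the distance}

Let $\cK\coloneqq\{h:\Lip(h)\leq1,\ h(0)=0\}$. The potentials of the first response form the set $\cU\coloneqq\{u\in\cK:\langle u,\sr_1\rangle=\norm{\sr_1}_\KR\}$.

\begin{theorem}[Scalar response in every dimension]\label{thm:scalar}
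Under the assumptions of Theorem~\ref{thm:criterion}\textup{(a)} with $n=2$,
\begin{equation}\label{eq:scalar}
 W_1(\lambda_\eps,\lambda)=|\eps|\norm{\sr_1}_\KR
 +\max_{u\in\cU}\eps|\eps|\langle u,\sr_2\rangle+o(\eps^2).
\end{equation}
If $\sr_1\neq0$ and $\psi(\xi)\geq c|\xi|$ for large $\xi$, then $\cU$ consists of one function $u$, and
\begin{equation}\label{eq:signed}
 W_1(\lambda_\eps,\lambda)=|\eps|\norm{\sr_1}_\KR+\eps|\eps|\langle u,\sr_2\rangle+o(\eps^2).
\end{equation}
\end{theorem}

\begin{remark*}
If $\sr_1=0$, then \eqref{eq:scalar} reads $W_1=\eps^2\norm{\sr_2}_\KR+o(\eps^2)$. We have $\sr_1\ne0$ whenever the first variation of $\Psi_\eps$ is not identically zero. In the notation of \cite{Autran}, $u'=-\operatorname{sgn}T_1$ and $\langle u,\sr_2\rangle=\int\operatorname{sgn}(T_1)T_2$.
\end{remark*}

\paragraph{Proof idea.}
Every potential has a unit gradient almost everywhere on the set where the density of $\sr_1$ is nonzero. By analyticity this set has full measure. The average of two potentials is again a potential, so their gradients agree. See Appendix~\ref{proof:scalar}.

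\begin{corollary}[Gaussian factor and optimal moments]\label{cor:Gaussian}
Let $n\geq2$. A lift with $M_n<\infty$ and $V_\eps\succeq v_*I_d$, $v_*>0$, has a response of order $n$. It satisfies \eqref{eq:scalar}, and also \eqref{eq:signed} when $\sr_1\ne0$.

Conversely, let $d=1$ and $\eta=0$, and let $\Pi$ be any finite positive measure on $[-R,R]\times\R$. If the path \eqref{eq:weighted} has a response of even order $n$, then $M_n<\infty$.
\end{corollary}

The first part follows from $|\varphi_\eps(\xi)|\leq e^{-v_*|\xi|^2/2}$. Appendix~\ref{proof:moments} proves the converse.

\section{Laws without a Gaussian factor}\label{sec:jump}

\subsection{The obstruction}

Call a weighted lift on the line \emph{balanced} if $\alpha=0$, $\eta=0$ and the conditional mean of $z$ given $y$ is zero. Then $\cA_1=0$, and a Gaussian factor left in place forces $W_1=O(\eps^2)$.

\begin{theorem}[Failure at every pure-jump law]\label{thm:failure}
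Let $d=1$, $V=0$ and $N\ne0$. Let $\delta(\eps)>0$ tend to zero as $\eps\downarrow0$. There is a balanced weighted lift of $\lambda$ with bounded velocities such that
\[
 \limsup_{\eps\downarrow0}\frac{W_1(\lambda_\eps,\lambda)}{\eps\,\delta(\eps)}=\infty.
\]
For $\delta(\eps)=\eps$, the lift constructed has no response of order two.
\end{theorem}

\paragraph{Proof idea.}
A change of size $\Delta/\eps$ in the velocities puts the displaced mass on $\Delta\Z\setminus\{0\}$. Baire's theorem gives velocities for which this nearly happens infinitely often. See Appendix~\ref{proof:failure}.

\subsection{The exact condition on the line}

Some parameters must therefore be discarded. The next theorem says when a set of density zero is enough.

\begin{theorem}[Response outside a set of density zero]\label{thm:line}
Let $d=1$.

\textup{(a)} Assume \eqref{eq:T}. For every lift there is a set $E$ of density zero such that \eqref{eq:C} holds along $I\setminus E$ for every $\theta$. Along $I\setminus E$, Theorem~\ref{thm:scalar} applies, and the lift has a response of every order $n\geq2$ for which $M_n<\infty$.

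\textup{(b)} Assume $V=0$ and $\int_{|y|\leq1}|y|^\sigma N(\dd y)<\infty$ for some $\sigma\in(0,2)$. If \eqref{eq:T} fails, there are an integer $n$ and a weighted lift, with bounded velocities and $\eta=0$, that has no response of order $n$ along the complement of any set of density zero.

\textup{(c)} For raw lifts with $|\eta|$ finite, both statements hold with \eqref{eq:HW} in place of \eqref{eq:T}, and with no assumption on $V$ or $\sigma$.
\end{theorem}

\begin{remark*}
Condition \eqref{eq:T} holds if $N(\dd y)\geq k(y)y^{-1}\dd y$ on some $(0,y_0)$ with $k(0+)=\infty$, however slow the divergence. To see this, integrate over $[|\xi|^{-\delta},|\xi|^{-\delta/2}]$ with $\delta<1$. The condition is strictly stronger than \eqref{eq:HW}. For $N=\sum_{j\geq1}2^j\delta_{2^{-j}}$ we have $\psi(\xi)\geq c|\xi|$ for large $\xi$, but the integral in \eqref{eq:T} vanishes at $\xi=2\pi2^l$ for $\delta=\frac12$ and large $l$.
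\end{remark*}

\paragraph{Proof idea.}
Position and velocity have a joint exponent, whose square root $q$ is subadditive on the plane. A parameter $\eps$ is bad when $q$ is small at a distant point of the line of slope $\eps$. Condition \eqref{eq:T} excludes such points on the horizontal axis. A sublevel set of $q$ therefore has only $O(T)$ separated points in a square of side $T$. If many slopes were bad, at one scale or over many scales, sums of the corresponding points would exceed this count. Lemma~\ref{lem:plane} makes this precise with no loss in the number of scales, and Appendix~\ref{proof:line} deduces the theorem.

\subsection{Stable-like jumps in every dimension}

Suppose that, for some $\beta,c>0$ and all small $\rho>0$,
\begin{equation}\label{eq:S}\tag{S}
 \int_{\{|y|\geq\rho\}}(1-\cos\xi\cdot y)N(\dd y)\geq c\rho^{-\beta}
 \qquad\text{whenever }|\xi|\geq1/\rho.
\end{equation}
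This implies \eqref{eq:T}. It holds if, in polar coordinates near the origin, $N\geq\varsigma(\dd\omega)\,r^{-1-\beta}\dd r$ with $\varsigma$ not carried by a proper subspace. Indeed, integrate over $\rho\leq r\leq2\rho$ and use $\int_1^2(1-\cos ar)\dd r\geq c(1\wedge a^2)$. In particular \eqref{eq:S} covers the nondegenerate stable and tempered stable laws of index in $(0,2)$ that have a first moment.

\begin{theorem}[Power bound on the exceptional set]\label{thm:stable}
Let $d\geq1$ and $n\geq2$, and assume \eqref{eq:S}. There is $\kappa=\kappa(d,n,\beta)>0$ with the following property. Every lift with $M_n<\infty$ has a response of order $n$ along $I\setminus E$, for a set $E$ satisfying
\[
 |E\cap[-r,r]|\leq Cr^{1+\kappa},\qquad0<r\leq1.
\]
Along $I\setminus E$ it satisfies \eqref{eq:scalar}, and also \eqref{eq:signed} if $\beta\geq1$ and $\sr_1\ne0$.
\end{theorem}

\paragraph{Proof idea.}
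Up to a small error, a multiple of every bad frequency is an integer combination of boundedly many fixed ones. Each bad parameter then produces a short vector in a one-parameter family of lattices, and nondivergence shows that this is rare. See Lemma~\ref{lem:space} and Appendix~\ref{proof:stable}.

\section{Lifts with no exceptional parameter}\label{sec:regular}

\begin{theorem}[Symmetry and the H\"older threshold]\label{thm:regular}
Let $n\geq2$.

\textup{(a)} In any dimension, assume \eqref{eq:T}. A lift with $M_n<\infty$ and $\Pi$ invariant under $z\mapsto-z$ has a response of order $n$.

\textup{(b)} Let $d=1$, $0<\beta<2$, and $N(\dd y)\geq cy^{-1-\beta}\dd y$ on some $(0,y_0)$. Consider the weighted lift $\Gamma_\eps=(y+\eps z(y))_\#\Gamma$, where $z$ is bounded and $\gamma$-H\"older, $0<\gamma\leq1$. It has a response of order $n$ if
\[
 \gamma>\frac{n-1}{n+\beta}.
\]

\textup{(c)} In \textup{(b)}, suppose also that $V=0$ and $N(\dd y)\leq Cy^{-1-\beta}\mathbf 1_{\{y>0\}}\dd y$. For $\gamma=\frac{n-1}{n+\beta}$, some bounded $\gamma$-H\"older velocity gives no response of order $n$.
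\end{theorem}

\begin{remark*}
At second order the threshold is $1/(2+\beta)$. Theorem~\ref{thm:scalar} applies in (a) and (b).
\end{remark*}

\paragraph{Proof idea.}
If $y+\eps z$ and $y-\eps z$ both lie on a lattice, so does $2y$, which \eqref{eq:T} prevents. A H\"older map needs a definite length to pass from one lattice point to the next, and the mass on these passages smooths the law. A staircase attains this bound. See Appendix~\ref{proof:regular}.

\section{Conclusions and extensions}

The Gaussian factor smooths the reference law and keeps the perturbed laws away from lattices. Small jumps can do the first for all parameters, but in general the second only outside a set of density zero. Three questions are not settled here. We do not know whether \eqref{eq:T} can replace \eqref{eq:S} for nonsymmetric lifts when $d\geq2$. The necessity of \eqref{eq:T} is not proved at index two. Finally, Theorem~\ref{thm:line} characterizes responses of all orders together, so it does not determine the largest order available for a law of finite smoothness, such as a gamma law.

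\appendix
\numberwithin{equation}{section}

\section{Proofs of the response formulas}

\subsection{Two estimates}

\begin{lemma}[Jets of lifts]\label{lem:jets}
A lift with $M_n<\infty$, $n\geq2$, consists of laws with finite first moment and has an $n$-jet with $s=n+3$.
\end{lemma}

\begin{proof}
Let $|f|_{n+3}\leq1$. For a weighted lift, write $\phi(y)\coloneqq\Phi_{f,x}(\omega,y)$. The integral formula bounds $\phi,\dots,\phi^{(n+1)}$ by a constant. Moreover $y^2\phi(y)=f(x+y\omega)-f(x)-y\omega\cdot\nabla f(x)$ is $O(|y|)$ and has bounded derivatives of orders $1,\dots,n+1$. Leibniz's rule on $|y|\geq1$ gives
\[
 |\phi(y)|\leq\frac C{1+|y|},\qquad|\phi^{(j)}(y)|\leq\frac C{1+y^2}\quad(1\leq j\leq n+1).
\]
We claim that
\begin{equation}\label{eq:taylor}
 \Bigl|\phi(y+t)-\sum_{j=0}^n\frac{t^j}{j!}\phi^{(j)}(y)\Bigr|\leq C\,\frac{|t|^n(1\wedge|t|)}{1+y^2}.
\end{equation}
If $|t|\leq(1+|y|)/2$, then $1+|y'|\geq(1+|y|)/2$ between $y$ and $y+t$, and Taylor's formula at orders $n$ and $n+1$ gives the claim. Otherwise $|t|>\frac12$ and $1\leq4t^2/(1+y^2)$, so each term on the left obeys the bound separately. The same two cases give
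\[
 (1+|y+t|)^{-1}\leq2(1+|y|)^{-1}+4t^2(1+y^2)^{-1},
\]
so $\lambda_\eps$ has a first moment. Put $\cA_jf(x)\coloneqq\frac1{j!}\int z^j\partial_y^j\Phi_{f,x}\dd\Pi$, and add $\alpha\cdot\nabla f(x)+\int\Phi_{f,x}\dd\eta$ when $j=1$. Integrate \eqref{eq:taylor} with $t=\eps z$. By dominated convergence the result is $o(|\eps|^n)$, uniformly in $f$ and $x$.

For a raw lift, use $\phi(y)\coloneqq f(x+y)-f(x)-y\cdot\nabla f(x)$. Then $|\phi|\leq C(|y|^2\wedge|y|)$, $|\nabla\phi|\leq C(1\wedge|y|)$, and the higher derivatives are bounded. The linear Taylor term is $\Pi$-integrable by Cauchy--Schwarz, and the remainder is at most $C|t|^n(1\wedge|t|)$. Also $|y+t|^2\wedge|y+t|\leq4(|y|^2\wedge|y|)+4|t|^2$. We conclude as before, including the terms in $\alpha$, $V'$ and $\eta$ in $\cA_1$.
\end{proof}

The next lemma is a uniform version of a known fact; compare \cite{KS,SSW}.

\begin{lemma}[Uniform smoothing]\label{lem:smooth}
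Suppose $\psi\leq C_0$ on the unit ball and $|\varphi(\xi)|\leq C_0|\xi|^{-k-2d}$ outside it. Then the law has a density $p$ with $\norm{\partial^\gamma p}_1\leq C(C_0,k,d)$ for $|\gamma|\leq k$.
\end{lemma}

\begin{proof}
Averaging $\psi$ over the unit ball gives $\tr V+\int(1\wedge|y|^2)\dd N\leq C$. Let $\varphi_*$ be the characteristic function of the factor with triplet $(0,V,N|_{\{|y|\leq1\}})$. The remaining factor has bounded jump intensity, so $|\varphi_*|\leq C|\varphi|$. The exponent of $\varphi_*$ has gradient at most $C|\xi|$ and bounded derivatives of each higher order. Hence
\[
 |\partial^{\gamma'}(\xi^\gamma\varphi_*)|\leq C(1+|\xi|)^{-d},\qquad|\gamma|\leq k,\quad|\gamma'|\leq d.
\]
By Plancherel's theorem the density $p_*$ of this factor satisfies $\norm{(1+|x|)^d\partial^\gamma p_*}_2\leq C$. Cauchy--Schwarz bounds $\norm{\partial^\gamma p_*}_1$, and convolution with the remaining factor preserves the bound.
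\end{proof}

\subsection{Proof of Theorem~\ref{thm:criterion}}\label{proof:criterion}

\begin{proof}[Part \textup{(a)}]
The jet gives $\Psi_\eps\to\Psi$ locally uniformly, so \eqref{eq:C} implies \eqref{eq:HW}. Fix $n<\theta'<\theta$ and let $\widetilde\lambda_\eps$ be the convolution of $\lambda_\eps$ with the centered Gaussian of covariance $|\eps|^{2\theta'}I_d$. This path has the same $n$-jet, and $W_1(\widetilde\lambda_\eps,\lambda_\eps)\leq\sqrt d\,|\eps|^{\theta'}=o(|\eps|^n)$. If $|\xi|\geq|\eps|^{-\theta}$, then $|\eps|^{\theta'}|\xi|\geq|\xi|^{1-\theta'/\theta}$. Hence $|\widetilde\varphi_\eps(\xi)|\leq C_A|\xi|^{-A}$ for all $|\xi|\geq1$ and all $A$, uniformly in $\eps$.

For $u\in[0,1]$, the law with exponent $(1-u)\Psi+u\widetilde\Psi_\eps$ obeys the same bounds. Let $Q_u$ be its averaging operator, so $Q_0=Q$. Placing one derivative on $h$ and the others on the density, Lemma~\ref{lem:smooth} gives
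\begin{equation}\label{eq:Qu}
 |Q_uh|_k\leq C_k\Lip(h)
\end{equation}
for every $k$, uniformly in $u$ and small $\eps$. Put $\cD\coloneqq\widetilde\cL_\eps-\cL$. For $h\in C_c^\infty$, Fourier inversion gives $\partial_u^kQ_uh=\cD^kQ_uh$, and so
\begin{equation}\label{eq:interp}
 Q_1h-Qh=\sum_{k=1}^n\frac{\cD^kQh}{k!}+\int_0^1\frac{(1-u)^n}{n!}\cD^{n+1}Q_uh\dd u.
\end{equation}
A Lipschitz $h$ is a locally uniform limit of $h_l\in C_c^\infty$ with bounded Lipschitz constants. Then $Q_uh_l\to Q_uh$ pointwise, and by \eqref{eq:Qu} all derivatives of positive order converge pointwise and boundedly. Generators preserve this mode of convergence, by dominated convergence. Thus \eqref{eq:interp} holds for every Lipschitz $h$.

By \eqref{eq:product}, $\norm{\cD^{n+1}}_{(n+1)s}=O(|\eps|^{n+1})$ and
\[
 \Bigl\lVert\sum_{k=1}^n\frac{\cD^k}{k!}-\sum_{j=1}^n\eps^j\cP_j\Bigr\rVert_{ns}=o(|\eps|^n).
\]
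Evaluating \eqref{eq:interp} at zero and using \eqref{eq:Qu} proves \eqref{eq:response}.
\end{proof}

\begin{proof}[Part \textup{(b)}]
Translation preserves $|\varphi_\eps|$ and the existence of jets, so one implication follows from (a).

For the other, consider first any path with an $n$-jet and a response of order $n$. Each operator multiplies $\chi_\xi$ by a scalar. Expanding $e^{\Psi_\eps(\xi)}$ at fixed $\xi$ therefore identifies
\begin{equation}\label{eq:symbol}
 \langle\chi_\xi,\sr_j\rangle=P_j(\xi)\varphi(\xi),\qquad
 P_j(\xi)\coloneqq\cP_j\chi_\xi(0)=O\bigl((1+|\xi|)^{js}\bigr).
\end{equation}
If $\lambda$ satisfies \eqref{eq:HW}, testing \eqref{eq:response} on $\chi_\xi$ gives, for every $A$,
\begin{equation}\label{eq:resonance}
 |\varphi_\eps(\xi)|\leq C_A|\xi|^{-A}+o(|\eps|^n)\,|\xi|,\qquad|\xi|\geq1,
\end{equation}
where the $o$ term does not depend on $\xi$.

Now assume that all translated paths have responses of every order. Take $\alpha$ to be $l$ times the $k$th coordinate vector, for $l=0,\dots,n$. On $\chi_\xi$, the $n$th response is $\sum_{j=0}^n(il\xi_k)^jP_{n-j}(\xi)\varphi(\xi)/j!$, with $P_0=1$, and it is $O(|\xi|)$. Its $n$th difference in $l$ is $(i\xi_k)^n\varphi(\xi)$. Since $n$ and $k$ are arbitrary, \eqref{eq:HW} holds. For $|\xi|\leq|\eps|^{-\theta}$ we have $|\eps|^n|\xi|\leq|\xi|^{1-n/\theta}$. Thus \eqref{eq:resonance} with $n\geq\theta(A+1)$ gives \eqref{eq:C}.
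\end{proof}

To see that $\theta=n$ is insufficient in (a), take $d=1$ and $\Gamma_\eps=\frac12(\delta_\Delta+\delta_{-\Delta})$ with $\Delta=|\eps|^n$ and a fixed mean. Then $\norm{\cL_\eps-\cL}_4=O(\Delta^2)$, so the path has an $n$-jet. Also $\psi_\eps(\xi)=(1-\cos\Delta\xi)/\Delta^2\geq c\xi^2$ for $|\xi|\leq1/\Delta$. But $|\varphi_\eps(2\pi/\Delta)|=1$, which contradicts \eqref{eq:resonance}.

\subsection{Proof of Theorem~\ref{thm:scalar}}\label{proof:scalar}

\begin{proof}
The set $\cK$ is compact for locally uniform convergence. Laws with a first moment act continuously on it. So do $\sr_1$ and $\sr_2$, which by \eqref{eq:response} are uniform limits on $\cK$ of continuous functionals. Let $u_\eps$ maximize $\sr_1+\eps\sr_2$ on $\cK$. Then
\[
 \max_{u\in\cU}\eps\langle u,\sr_2\rangle
 \leq\norm{\sr_1+\eps\sr_2}_\KR-\norm{\sr_1}_\KR
 \leq\eps\langle u_\eps,\sr_2\rangle.
\]
Every cluster point of $u_\eps$ lies in $\cU$, so the two outer terms differ by $o(|\eps|)$. Together with \eqref{eq:response}, this proves \eqref{eq:scalar}.

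Let $p\in C_b^\infty$ be the density of $\lambda$ and $\check p(x)\coloneqq p(-x)$. For compactly supported Lipschitz $h$, the Riemann sums of $Qh=\int h(y)\check p(\cdot-y)\dd y$ converge in $|\cdot|_s$. Hence
\[
 \langle h,\sr_1\rangle=\int h\varrho,\qquad\varrho(y)\coloneqq(\cA_1\check p)(-y).
\]
If $\psi(\xi)\geq c|\xi|$ at infinity, then
\[
 \norm{\partial^\gamma\varrho}_\infty\leq\norm{\cA_1}_s|\partial^\gamma p|_s
 \leq C\int|\xi|^{|\gamma|}(1+|\xi|)^se^{-c|\xi|}\dd\xi\leq C^{|\gamma|+1}|\gamma|!,
\]
so $\varrho$ is real analytic. Compactly supported functions are dense in $\cK$, so $\sr_1\ne0$ implies $\varrho\not\equiv0$. The zero set of $\varrho$ is then null.

Let $u\in\cU$, and let $B$ be an open ball on which $\varrho>0$. The function $\bar u(x)\coloneqq\inf_{y\notin B}\{u(y)+|x-y|\}$ is one-Lipschitz, is at least $u$, and equals $u$ off $B$. Optimality gives $\int_B(\bar u-u)\varrho\leq0$, so $\bar u=u$. For $x\in B$ the infimum is attained at some $y\in\partial B$, and $u$ has slope one on the segment from $y$ to $x$. Thus $|\nabla u(x)|=1$ wherever $u$ is differentiable in $B$. Changing signs treats the balls on which $\varrho<0$. Hence $|\nabla u|=1$ almost everywhere in $\R^d$.

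If $u_1,u_2\in\cU$, then $(u_1+u_2)/2\in\cU$, and all three gradients are unit vectors almost everywhere. Strict convexity gives $\nabla u_1=\nabla u_2$ almost everywhere, so $u_1=u_2$.
\end{proof}

\subsection{Proof of the converse in Corollary~\ref{cor:Gaussian}}\label{proof:moments}

\begin{proof}
Test \eqref{eq:response} on $\chi_\xi$ for $|\xi|\leq\xi_0\coloneqq(1+R)^{-1}$, and take the logarithm of $\varphi_\eps/\varphi$. Uniformly in these $\xi$, $\Psi_\eps(\xi)$ is a polynomial in $\eps$ of degree less than $n$, with bounded coefficients, plus $O(\eps^n)$. Fix a nonzero $\zeta\geq0$ in $C_c^\infty(-\xi_0,\xi_0)$. Since $\psi_\eps''(\xi)=\int\cos(\xi y)\Gamma_\eps(\dd y)$, the function
\[
 G(\eps)\coloneqq\int\zeta''\psi_\eps\dd\xi=\iint\zeta(\xi)\cos\bigl(\xi(y+\eps z)\bigr)\dd\Pi\dd\xi
\]
has the same form. Its $n$th central difference at zero, with step $\eps$, is therefore $O(\eps^n)$. Up to sign, this difference equals
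\[
 \iint\zeta(\xi)\cos(\xi y)\Bigl(2\sin\frac{\xi\eps z}2\Bigr)^n\dd\Pi\dd\xi.
\]
Here $\cos(\xi y)\geq\cos1$ and $n$ is even. Divide by $\eps^n$ and apply Fatou's lemma to get $\int z^n\dd\Pi<\infty$.
\end{proof}

\section{Counting resonant slopes}

In this appendix, a \emph{gauge} is a continuous, even, subadditive function $q:\R^d\times\R^d\to[0,\infty)$ with $q(0,b)\leq|b|$.

\subsection{The plane}

\begin{lemma}[A bound independent of the number of scales]\label{lem:plane}
Let $d=1$ and $R\geq H\geq1$. Let $q$ be a gauge with $q(a,0)\geq H$ for $1\leq|a|\leq R^5$. With an absolute constant $C$,
\[
 \bigl|\{t\in[-1,1]:q(a,ta)\leq1\text{ for some }1\leq|a|\leq R\}\bigr|\leq CH^{-1/7}.
\]
\end{lemma}

\begin{proof}
We may assume $H\geq10^7$. Use the supremum norm on $\R^2$ and put $G_k\coloneqq\{q\leq k\}$. These sets are closed and symmetric, contain $0$, and satisfy $G_k+G_l\subset G_{k+l}$. Call a set \emph{separated} if its mutual distances exceed one. Let $\nu(k,T)$ be the largest size of a separated subset of $G_k\cap[-T,T]^2$. Then
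\begin{equation}\label{eq:graph}
 \nu(k,T)\leq3T\qquad\text{if }2k+1<H\text{ and }1\leq T\leq R^5/2.
\end{equation}
Indeed, if two points of such a subset differed by $(a,b)$ with $|b|\leq1$, we would have $1<|a|\leq R^5$ and $q(a,0)\leq2k+1<H$. So their second coordinates are more than one apart.

For $B\in\{1,2,4,\dots\}$ with $B\leq R$, define the compact set
\[
 E_B\coloneqq\{t\in[-1,1]:(a,ta)\in G_1\text{ for some }a\in[B,2B]\}.
\]
It suffices to bound $\sum_B|E_B|$. Fix $\tau\in[1/R,1]$, and call $B$ \emph{rich} if $|E_B|\geq\tau$. Put
\[
 L\coloneqq\lceil16/\tau\rceil,\qquad K\coloneqq\lceil49L/\tau\rceil,\qquad J\coloneqq LK\leq15000\,\tau^{-3}.
\]
Every square used below has $T\leq42JR\leq R^5/2$.

\emph{Step 1: one rich scale.}
Let $B$ be rich. A maximal subset of $E_B$ with gaps greater than $2/B$ has at least $\tau B/4$ elements. The corresponding points $(a,ta)$ are separated, because $|a-a'|\leq1$ and $|ta-t'a'|\leq1$ imply $|t-t'|\leq2/B$. Thus
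\begin{equation}\label{eq:rich}
 \nu(1,2B)\geq\tau B/4.
\end{equation}
Choose $v_i=(a_i,t_ia_i)\in G_1$, $i=1,2$, with $a_i\in[B,2B]$, $t_i\in E_B$ and $|t_1-t_2|\geq\tau$. Applying the linear forms $(a,b)\mapsto b-t_ia$ shows that $|k_1v_1+k_2v_2|\geq\tau B/2$ for all integers $(k_1,k_2)\ne(0,0)$. Let $P\coloneqq\{k_1v_1+k_2v_2:k_i\in\Z,\ 0\leq k_i<J\}$. We claim that
\begin{equation}\label{eq:far}
 \text{if }4k+3<H,\text{ some point of }P\text{ is at distance greater than }B\text{ from }G_{2k}.
\end{equation}
Suppose not. The $K^2$ points of $P$ with $k_1,k_2\in L\Z$ are at least $8B$ apart. Replace each by a point of $G_{2k}$ within distance $B$, and add to it the separated set from \eqref{eq:rich}. The union is a separated subset of $G_{2k+1}\cap[-4JB,4JB]^2$. By \eqref{eq:graph}, $K^2\tau B/4\leq12LKB$. This says $K\leq48L/\tau$, a contradiction.

Since $P\subset G_{2J}$, \eqref{eq:far} forces $4J+3\geq H$. A rich scale can therefore exist only if
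\begin{equation}\label{eq:tau}
 \tau\leq CH^{-1/3}.
\end{equation}

\emph{Step 2: a point just outside a sublevel set.}
If $B$ is rich and $4k+3<H$, there is $u$ with
\begin{equation}\label{eq:escape}
 u\in G_{2k+1},\qquad|u|\leq5JB,\qquad\dist(u,G_{2k})>\frac B{2J}.
\end{equation}
Suppose not. We show by induction on $l=k_1+k_2$ that each point of $P$ is within $lB/(2J)$ of $G_{2k}$. This is clear for $l=0$. Let $x\in P$ be within $lB/(2J)\leq B$ of $g\in G_{2k}$, and let $x+v_i\in P$. Then $g+v_i\in G_{2k+1}$ and $|g+v_i|\leq4JB+B\leq5JB$. So $g+v_i$ is within $B/(2J)$ of $G_{2k}$, which completes the induction. As $l<2J$ on $P$, this contradicts \eqref{eq:far}.

\emph{Step 3: many rich scales.}
Let $B_1<\dots<B_m$ be rich, with $B_{i+1}\geq12J^2B_i$. Given $k$ with $4k+3<H$, choose $u_i$ as in \eqref{eq:escape} at scale $B_i$. If $X\subset G_k$ is separated, then the translates $u_i+X$ are more than one apart. Indeed, if $i<j$ and $|u_j+x-u_i-x'|\leq1$ with $x,x'\in X$, then
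\[
 \dist(u_j,G_{2k})\leq|u_i|+1\leq6JB_i\leq\frac{B_j}{2J},
\]
contrary to \eqref{eq:escape}. Hence
\[
 \nu(3k+1,T+5JB_m)\geq m\,\nu(k,T).
\]
Apply this eight times, starting from $(k,T)=(1,2B_m)$. The level ends at $k=9841$, so \eqref{eq:graph} and \eqref{eq:rich} give $m^8\tau B_m/4\leq126JB_m$. Thus $m\leq C\tau^{-1/2}$. Any family of dyadic scales can be thinned to the required spacing at the cost of a factor $\lceil\log_2(12J^2)\rceil$. There are therefore at most $C\tau^{-1/2}\log(2/\tau)$ rich scales.

\emph{Step 4: summation.}
If $|E_B|\geq2/R$, then $\tau\leq|E_B|\leq2\tau$ for some dyadic $\tau\in[1/R,1]$, and this $\tau$ satisfies \eqref{eq:tau}. Consequently
\[
 \sum_B|E_B|\leq\frac{2(1+\log_2R)}R+C\sum_{\substack{\tau\leq1\text{ dyadic}\\\tau\leq CH^{-1/3}}}\tau^{1/2}\log\frac2\tau\leq CH^{-1/7}.\qedhere
\]
\end{proof}

\subsection{Higher dimensions}

A function $F$ on $\R$ is \emph{$(C,\alpha)$-good} if
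\[
 |\{t\in U:|F(t)|<\epsilon\}|\leq C\bigl(\epsilon/\sup\nolimits_U|F|\bigr)^\alpha|U|
\]
for every bounded interval $U$ and every $\epsilon>0$. Nonzero polynomials of degree at most $l$ are $(C_l,1/l)$-good \cite[Proposition~3.2]{KM}. We use the following case of \cite[Theorem~5.2]{KM}. We state it with Euclidean norms, which affects only the constants.

\begin{quote}
Let $g:\R\to\mathrm{GL}_D(\R)$ be continuous and $0<\rho\leq1/D$. Suppose that, for every nonzero primitive subgroup $\Lambda\subset\Z^D$, the covolume of $g(t)\Lambda$ in its span is $(C,\alpha)$-good and has supremum at least $\rho$ on $(-1,1)$. Then, for $0<\epsilon\leq\rho$, the set of $t\in(-1,1)$ for which $g(t)\Z^D$ has a nonzero vector shorter than $\epsilon$ has measure at most $C'(\epsilon/\rho)^\alpha$, where $C'=C'(C,\alpha,D)$.
\end{quote}

\begin{lemma}[Polynomial frequency ranges]\label{lem:space}
Let $d\geq1$, $\Theta>0$ and $H\geq1$. Let $q$ be a gauge with $q(a,0)\geq H$ for $|a|\geq1$. There are $C,\kappa_0>0$, depending only on $d$ and $\Theta$, such that
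\[
 \bigl|\{t\in[-1,1]:q(a,ta)\leq H^{1/4}\text{ for some }1\leq|a|\leq H^\Theta\}\bigr|\leq CH^{-\kappa_0}.
\]
\end{lemma}

\begin{proof}
Let $E$ be this set, and call the corresponding vectors $(a,ta)$ \emph{resonant}. We may assume that $H$ is large and $E\neq\emptyset$. Put
\[
 D_0\coloneqq\lfloor4d\Theta\rfloor+1,\qquad L\coloneqq H^{1/(4D_0)},\qquad K_j\coloneqq H^{1/2}L^{-j}\quad(0\leq j\leq D_0).
\]
Call a $j$-tuple of resonant vectors $(a_i,b_i)$, $j\leq D_0$, \emph{free} if $|\sum k_ib_i|\geq K_j$ for all $k\in\Z^j$ with $0<|k|_\infty\leq K_j$. The empty tuple is free.

No $D_0$-tuple is free. Otherwise, with $K=K_{D_0}=H^{1/4}$, the sums with $0\leq k_i\leq K$ would give at least $K^{D_0}$ points, at mutual distances at least $K$, in a ball of radius $D_0KH^\Theta$. Comparing volumes gives $H^{D_0/4}\leq(2D_0H^\Theta+1)^d$, which is false for large $H$.

Fix a free tuple of maximal length $D<D_0$. Let $t\in E$, with resonant vector $(a,ta)$. By maximality there is a nonzero integer vector $(k_0,k)$, with entries at most $K_{D+1}$ in modulus, such that
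\[
 (a',b')\coloneqq k_0(a,ta)+\sum_{i=1}^Dk_i(a_i,b_i)\qquad\text{satisfies}\qquad|b'|<K_{D+1}.
\]
Freeness gives $k_0\neq0$. Subadditivity gives $q(a',0)\leq D_0H^{3/4}+H^{1/2}<H$, so $|a'|<1\leq|k_0a|$. Thus $k\ne0$, and in particular $D\geq1$. Moreover
\[
 \Bigl|\sum k_i(b_i-ta_i)\Bigr|=|b'-ta'|\leq2K_{D+1}.
\]

For $t\in\R$, let $g(t)$ be the positive definite $D\times D$ matrix defined by
\[
 |g(t)x|^2=K_D^{-2}\Bigl(|x|^2+\Bigl|\sum x_i(b_i-ta_i)\Bigr|^2\Bigr).
\]
For $t\in E$ we have found a nonzero vector of $g(t)\Z^D$ of length at most $\sqrt{D+4}/L$. By freeness, every nonzero vector of $g(0)\Z^D$ has length at least one. Minkowski's theorem then bounds the covolumes of all its nonzero subgroups below by a constant $c_D>0$. Each squared covolume is a Gram determinant, hence a polynomial in $t$ of degree at most $2D$. The covolumes are therefore $(C_{2D},1/D)$-good, and the quoted theorem gives $|E|\leq CL^{-1/D}$. Take $\kappa_0\coloneqq1/(4D_0^2)$.
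\end{proof}

\section{Proofs for laws without a Gaussian factor}

\subsection{The joint exponent}\label{app:joint}

For a weighted lift put $(Y,Z)\coloneqq(y\omega,z\omega)$ and $\widetilde\Pi\coloneqq y^{-2}\Pi$ on $\{y\ne0\}$. For a raw lift put $(Y,Z)\coloneqq(y,z)$ and $\widetilde\Pi\coloneqq\Pi$. For $0<\rho\leq1$, define
\[
 q_\rho(a,b)\coloneqq\Bigl(\int_{\{|y|\geq\rho\}}\bigl|e^{i(a\cdot Y+b\cdot Z)}-1\bigr|^2\dd\widetilde\Pi\Bigr)^{1/2}.
\]
This function is continuous and even. It is subadditive by Minkowski's inequality, and
\[
 q_\rho(\xi,0)^2=2\int_{\{|y|\geq\rho\}}(1-\cos\xi\cdot y)N(\dd y).
\]

\begin{lemma}[Comparison with the joint exponent]\label{lem:joint}
Every lift has a constant $C_0\geq1$ such that, for $0<\rho\leq1$ and $\eps\in I$ with $|\eps|\leq\rho^2$,
\[
 q_\rho(0,b)\leq C_0|b|/\rho,\qquad\psi_\eps(\xi)\geq\tfrac18q_\rho(\xi,\eps\xi)^2-C_0.
\]
\end{lemma}

\begin{proof}
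On $|y|\geq\rho/2$ we have $|y|^{-2}\leq5\rho^{-2}(1+|y|^2)^{-1}$. Hence $\int_{|y|\geq\rho}|z|^2\dd\widetilde\Pi\leq C\rho^{-2}$ for both kinds of lift, which proves the first bound.

The perturbed characteristic is nonnegative, so $\psi_\eps$ is at least the contribution of the jumps of size at least $\rho/2$. The part due to $\eps\eta$ is at most $C|\eps|\rho^{-2}\leq C$ in modulus. In the part due to $\Pi$, keep only $|y|\geq\rho$ and $|\eps z|\leq\rho/2$. There $\rho/2\leq|y+\eps z|\leq2|y|$, so
\[
 \psi_\eps(\xi)\geq\frac14\int_{\{|y|\geq\rho,\ |\eps z|\leq\rho/2\}}\bigl(1-\cos\xi\cdot(Y+\eps Z)\bigr)\dd\widetilde\Pi-C.
\]
By Chebyshev's inequality, $\widetilde\Pi(|y|\geq\rho,\ |\eps z|>\rho/2)\leq C\eps^2\rho^{-4}\leq C$. Restoring this set proves the second bound.
\end{proof}

\paragraph{Low frequencies.}
If $1\leq|\xi|\leq|\eps|^{-1/2}$, take $\rho=1/|\xi|$. Then $q_\rho(\xi,\eps\xi)\geq q_\rho(\xi,0)-C_0$. Under \eqref{eq:T}, the lemma gives the bound in \eqref{eq:C} on this range, for every $\eps$.

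\paragraph{High frequencies.}
Fix $\theta\geq1$ and let $|\eps|^{-1/2}\leq|\xi|\leq|\eps|^{-\theta}$. Choose a dyadic $r$ with $r/2<|\eps|\leq r$, and put
\[
 \rho\coloneqq\sqrt r,\qquad R\coloneqq r^{-\theta},\qquad t\coloneqq\eps/r,\qquad a\coloneqq\rho\xi,\qquad
 \widetilde q_r(a,b)\coloneqq q_\rho(a/\rho,\rho b).
\]
For small $r$ we have $1\leq|a|\leq R$, and
\begin{equation}\label{eq:scaled}
 \widetilde q_r(0,b)\leq C_0|b|,\qquad\psi_\eps(\xi)\geq\tfrac18\widetilde q_r(a,ta)^2-C_0.
\end{equation}

\subsection{Proof of Theorem~\ref{thm:line}}\label{proof:line}

\begin{proof}[Part \textup{(a)}]
Fix an integer $\theta\geq1$. If $1\leq\rho|\xi|\leq R^5$, then $\rho\leq|\xi|^{-1/(10\theta+1)}$ and $\log|\xi|\geq\frac12\log(1/r)$. By \eqref{eq:T},
\[
 K_r\coloneqq\inf_{1\leq|a|\leq R^5}\frac{\widetilde q_r(a,0)^2}{\log(1/r)}\longrightarrow\infty\qquad\text{as }r\downarrow0.
\]
Put $H_r\coloneqq\min\{K_r^{1/4},R\}$ and $q\coloneqq\widetilde q_r/(H_r\sqrt{\log(1/r)})$. For small $r$, $q$ is a gauge satisfying the hypothesis of Lemma~\ref{lem:plane} with $H=H_r$. Discard those $\eps$ with $r/2<|\eps|\leq r$ for which $\eps/r$ lies in the set bounded by that lemma. They have measure at most $CrH_r^{-1/7}=o(r)$, so their union $E_\theta$ over small dyadic $r$ has density zero.

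For the other parameters, \eqref{eq:scaled} gives $\psi_\eps(\xi)\geq\frac18H_r^2\log(1/r)-C_0$ at high frequencies. There $\log|\xi|\leq\theta\log(2/r)$, and $H_r\to\infty$. With the low-frequency bound, this proves \eqref{eq:C} along $I\setminus E_\theta$.

Choose $r_\theta>0$ such that $|E_\theta\cap[-r,r]|\leq2^{-\theta}r$ for $r\leq r_\theta$. By dominated convergence of the series, $E\coloneqq\bigcup_\theta(E_\theta\cap[-r_\theta,r_\theta])$ has density zero. Along $I\setminus E$, \eqref{eq:C} holds for every $\theta$. Lemma~\ref{lem:jets} and Theorem~\ref{thm:criterion} complete the proof.
\end{proof}

\begin{proof}[Part \textup{(b)}]
Suppose first that \eqref{eq:HW} fails, so $|\xi|^{n-1}|\varphi(\xi)|$ is unbounded for some $n\geq2$. Take the translation $\lambda_\eps=\lambda*\delta_\eps$. A response of order $n$ along any sequence would give $\langle\chi_\xi,\sr_n\rangle=(i\xi)^n\varphi(\xi)/n!$ by \eqref{eq:symbol}. This is not $O(|\xi|)$, a contradiction.

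Now assume \eqref{eq:HW}, and put $\mu\coloneqq y^2N$. There are $\delta,A>0$ and $\xi_k\to\infty$ such that, with $\rho_k\coloneqq\xi_k^{-\delta}$,
\[
 \int_{\{|y|\geq\rho_k\}}(1-\cos\xi_ky)N(\dd y)\leq A\log\xi_k.
\]
Put $s_k\coloneqq\rho_k^{1-\sigma/2}$, so that $\mu([-\rho_k,\rho_k])\leq Cs_k^2$. Choose $0<\rho_k'<\rho_k$ with $\xi_k^2\mu([-\rho_k',\rho_k'])\leq1$. Passing to a subsequence, we may assume
\[
 2\rho_k\leq s_k\leq\rho_{k-1}'/4,\qquad N(|y|\geq\rho_{k-1}')\leq\log\xi_k.
\]
Let $z$ be the indicator of $\bigcup_k\{\rho_k'<|y|<\rho_k\}$, and let $\Gamma_\eps\coloneqq(y+\eps z(y))_\#\mu$. For $\eps\in[s_k,2s_k]$, split
\[
 \psi_\eps(\xi_k)=\int\frac{1-\cos\xi_k(y+\eps z(y))}{(y+\eps z(y))^2}\,\mu(\dd y)
\]
into four parts.
\begin{itemize}
\item The set $|y|\leq\rho_k'$ contributes at most $1$.
\item On $\rho_k'<|y|<\rho_k$ we have $y+\eps\geq s_k/2$, so this set contributes at most $C$.
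\item The set $\{|y|\geq\rho_k,\ z=0\}$ contributes at most $A\log\xi_k$.
\item On $\{|y|\geq\rho_k,\ z=1\}$ we have $|y|>\rho_{k-1}'\geq2\eps$, so this set contributes at most $8\log\xi_k$.
\end{itemize}
Thus $|\varphi_\eps(\xi_k)|\geq c\,\xi_k^{-A-8}$ throughout $[s_k,2s_k]$. The complement of a set of density zero meets all but finitely many of these intervals. Since $s_k=\xi_k^{-\delta(1-\sigma/2)}$, this contradicts \eqref{eq:resonance} as soon as $n\delta(1-\sigma/2)>A+9$.
\end{proof}

\begin{proof}[Part \textup{(c)}]
The translation used in (b) is also a raw lift, which proves necessity. Assume \eqref{eq:HW}. If $V>0$, then $V+\eps V'\geq V/2$ for small $\eps$, and \eqref{eq:C} is immediate. If $V=0$, let $q_0$ be the joint exponent defined without truncation. Then
\[
 q_0(\xi,0)^2=2\psi(\xi),\qquad q_0(0,b)\leq C|b|,\qquad
 \psi_\eps(\xi)\geq\tfrac12q_0(\xi,\eps\xi)^2-2|\eta|(\R).
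\]
So Lemma~\ref{lem:joint} holds with $q_0$ in place of every $q_\rho$. With this replacement, the low-frequency bound and the proof of (a) use only \eqref{eq:HW}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:stable}}\label{proof:stable}

\begin{proof}
Take $\theta=n+1$ in Appendix~\ref{app:joint}. By \eqref{eq:S} and \eqref{eq:scaled}, $\widetilde q_r/C_0$ is a gauge satisfying the hypothesis of Lemma~\ref{lem:space} with $H=cr^{-\beta/4}$. For $\Theta=5\theta/\beta$ and small $r$ we have $R\leq H^\Theta$. Among the parameters with $r/2<|\eps|\leq r$, discard those for which $\eps/r$ lies in the set bounded by that lemma. Their measure is at most $Cr^{1+\kappa}$, where $\kappa\coloneqq\beta\kappa_0/4$. Summing over dyadic $r$ gives the bound on $E$. For the other parameters, at high frequencies,
\[
 \psi_\eps(\xi)\geq cH^{1/2}-C_0\geq c|\xi|^{\beta/(8\theta)}-C_0.
\]
Hence \eqref{eq:C} holds along $I\setminus E$. Finally, \eqref{eq:S} with $\rho=1/|\xi|$ gives $\psi(\xi)\geq c|\xi|^\beta$ at infinity. Apply Theorems~\ref{thm:criterion} and~\ref{thm:scalar}.
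\end{proof}

\section{Lattice constructions and regular velocities}

For $d=1$, $\mu=y^2N$ and a bounded Borel function $z$, put
\[
 \Sigma(z;\eps,\xi)\coloneqq\int g_\xi(y+\eps z(y))\mu(\dd y),\qquad
 g_\xi(y)\coloneqq\frac{1-\cos\xi y}{y^2},\quad g_\xi(0)\coloneqq\frac{\xi^2}2.
\]
The function $g_\xi$ is continuous and at most $C_\xi/(1+y^2)$. For fixed $\eps$ and $\xi$, $\Sigma$ is therefore continuous under uniformly bounded pointwise convergence of $z$.

\subsection{Proof of Theorem~\ref{thm:failure}}\label{proof:failure}

\begin{proof}
The integral of $\psi$ over any unit interval is at least
\[
 c_1\coloneqq\int\Bigl(1-\frac{|\sin(y/2)|}{|y/2|}\Bigr)N(\dd y)>0.
\]
Put $R_\eps\coloneqq1/(\eps\sqrt{\delta(\eps)})$ and choose $\xi_\eps\in[R_\eps,R_\eps+1]$ with $\psi(\xi_\eps)\geq c_1$.

Let $X$ be the open subset of $C_b(\R)^2$ formed by the pairs with $\inf z_+>0>\sup z_-$. Let $U_k\subset X$ consist of the pairs for which
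\begin{equation}\label{eq:Uk}
 \Sigma(z_+;\eps,\xi_\eps)+\Sigma(z_-;\eps,\xi_\eps)<c_1/2
\end{equation}
for some $0<\eps<1/k$. This set is open.

To prove that it is dense, fix a pair in $X$ and a small $\eps$, and put $\Delta\coloneqq2\pi/\xi_\eps$. Let $S(t)\coloneqq\Delta(\lfloor t/\Delta\rfloor+\mathbf 1_{\{t\geq0\}})$. This function is right-continuous, takes values in $\Delta\Z\setminus\{0\}$, and satisfies $|S(t)-t|\leq\Delta$. The continuous functions $S_l(t)\coloneqq l\int_t^{t+1/l}S$ converge to it everywhere. Define $z^l_\pm$ by
\[
 y+\eps z_\pm^l(y)=S_l(y+\eps z_\pm(y)).
\]
For large $l$, $\norm{z_\pm^l-z_\pm}_\infty\leq2\Delta/\eps\leq4\pi\sqrt{\delta(\eps)}$. Also $\Sigma(z_\pm^l;\eps,\xi_\eps)\to0$, because $g_{\xi_\eps}$ vanishes on $\Delta\Z\setminus\{0\}$. Hence $U_k$ is dense.

By Baire's theorem some pair lies in every $U_k$. Give the mass at $y$ the velocities $z_\pm(y)$ with probabilities $|z_\mp(y)|/(z_+(y)-z_-(y))$. This lift is balanced, and $\psi_\eps(\xi_\eps)$ is at most the left side of \eqref{eq:Uk}. Along a sequence $\eps\downarrow0$,
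\[
 W_1(\lambda_\eps,\lambda)\geq\frac{|\varphi_\eps(\xi_\eps)-\varphi(\xi_\eps)|}{\xi_\eps}
 \geq\frac{e^{-c_1/2}-e^{-c_1}}{R_\eps+1}\geq c\,\eps\sqrt{\delta(\eps)}.
\]
This proves the first claim. Since $\cA_1=0$, a response of order two would give $|\varphi_\eps(\xi)-\varphi(\xi)|\leq C\eps^2|\xi|$ by \eqref{eq:symbol}. For $\delta(\eps)=\eps$, this contradicts the last display.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:regular}}\label{proof:regular}

\begin{proof}[Part \textup{(a)}]
Symmetry gives $q_\rho(a,b)=q_\rho(a,-b)$, so $q_\rho(2a,0)\leq2q_\rho(a,b)$. For $2\leq|\xi|\leq|\eps|^{-\theta}$, take $\rho=|\xi|^{-1/(2\theta)}$. Then $|\eps|\leq\rho^2$, and Lemma~\ref{lem:joint} gives
\[
 \psi_\eps(\xi)\geq\tfrac1{32}q_\rho(2\xi,0)^2-C_0.
\]
Since $\rho\leq|2\xi|^{-1/(4\theta)}$, condition \eqref{eq:T} yields \eqref{eq:C} for every $\theta$.
\end{proof}

\begin{proof}[Part \textup{(b)}]
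Let $K\geq1$ bound $|z|$ and its H\"older constant. Take $\xi>0$ large and $\eps\ne0$ small. Put $\rho\coloneqq\max\{4K|\eps|,16\pi/\xi\}$ and $Y(y)\coloneqq y+\eps z(y)$. On $[\rho,2\rho]$ we have $0<Y\leq3\rho$, and $Y(2\rho)-Y(\rho)\geq\rho/2$. So $\xi Y$ crosses at least $\xi\rho/(8\pi)$ of the intervals $[\pi/2,3\pi/2]+2\pi j$.

The crossings take place on disjoint subintervals of $[\rho,2\rho]$, on which $1-\cos\xi Y\geq1$. The length $\ell$ of each satisfies $\ell+K|\eps|\ell^\gamma\geq\pi/\xi$, so $\ell\geq c\min\{\xi^{-1},(\xi|\eps|)^{-1/\gamma}\}$. Since $\mu(\dd y)\geq c\rho^{1-\beta}\dd y$ there,
\[
 \psi_\eps(\xi)\geq c\rho^{-\beta}\min\bigl\{1,\xi(\xi|\eps|)^{-1/\gamma}\bigr\}.
\]
For $\xi\leq1/|\eps|$, this is at least $c\xi^\beta$. For $1/|\eps|\leq\xi\leq|\eps|^{-\theta}$, it is at least
\[
 c\min\bigl\{|\eps|^{-\beta},\ |\eps|^{-(1+\beta\gamma-\theta(1-\gamma))/\gamma}\bigr\}.
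\]
Thus \eqref{eq:C} holds whenever $\theta(1-\gamma)<1+\beta\gamma$. Such a $\theta>n$ exists precisely when $\gamma>(n-1)/(n+\beta)$.
\end{proof}

\begin{proof}[Part \textup{(c)}]
We construct Lipschitz functions $z_k:\R\to[1,3]$, starting from $z_0\equiv2$. Given $z_{k-1}$, take $\eps=\eps_k>0$ so small that $Y(y)\coloneqq y+\eps z_{k-1}(y)$ has slopes in $[\frac12,2]$. Put
\[
 \Delta\coloneqq\eps^n,\qquad\ell=\ell_k\coloneqq\eps^{n+\beta},\qquad\xi_k\coloneqq2\pi/\Delta,\qquad t_0\coloneqq Y(0).
\]
We may assume $\ell\leq\Delta/2$ and $\Delta\leq\eps/4$. The value of $\gamma$ gives $\Delta/\eps=\ell^\gamma$.

For $j\in\Z$, let $S$ equal $\Delta(\lfloor t_0/\Delta\rfloor+j)$ on $[t_0+j\Delta,\,t_0+(j+1)\Delta-\ell]$, and interpolate linearly on the gaps. The function $S(t)-t$ is bounded by $2\Delta$ and is $(\Delta/\ell)$-Lipschitz. Define $z_k$ by $y+\eps z_k(y)=S(Y(y))$. Then
\begin{equation}\label{eq:increments}
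 \norm{z_k-z_{k-1}}_\infty\leq2\ell_k^\gamma,\qquad\Lip(z_k-z_{k-1})\leq2\ell_k^{\gamma-1}.
\end{equation}
For $y>0$ we have $S(Y(y))\geq(y+\eps)/2$, and $g_{\xi_k}(S(Y(y)))$ vanishes unless $Y(y)$ lies in a gap. For $j\geq1$, the preimage of the $j$th gap has length at most $2\ell$ and lies in $[j\Delta/4,2j\Delta]$. Hence
\[
 \Sigma(z_k;\eps,\xi_k)\leq C\ell\sum_{j\geq1}\frac{(j\Delta)^{1-\beta}}{(j\Delta+\eps)^2}
 \leq C\frac\ell\Delta\int_0^\infty\frac{y^{1-\beta}}{(y+\eps)^2}\dd y\leq C_1.
\]
The constant $C_1$ does not depend on $k$, because $\ell/\Delta=\eps^\beta$ and the integral is a constant times $\eps^{-\beta}$.

Let the $\eps_k$ decrease so fast that $\ell_{k+1}\leq\ell_k/2$ and $2\ell_k^\gamma\leq2^{-k}$. Then $z_k$ stays in $[1,3]$ and converges uniformly to some $z$. By \eqref{eq:increments} and two geometric sums,
\[
 |z(y)-z(y')|\leq\sum_k\min\{4\ell_k^\gamma,\,2\ell_k^{\gamma-1}|y-y'|\}\leq C|y-y'|^\gamma.
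\]
By continuity of $\Sigma$, we can also choose the later $\eps_j$ so small that $\Sigma(z;\eps_k,\xi_k)\leq C_1+1$ for every $k$. Then $|\varphi_{\eps_k}(\xi_k)|\geq e^{-C_1-1}$, while $\eps_k^n\xi_k=2\pi$. The reference law satisfies \eqref{eq:HW}, so \eqref{eq:resonance} excludes a response of order $n$.
\end{proof}

\begingroup\small
\begin{thebibliography}{99}
\setlength{\itemsep}{0pt}
\bibitem{Autran} A.~Autran. Second-order Wasserstein response for L\'evy laws. Preprint, 2026. arXiv:2610.01411.
\bibitem{HPS} C.~Houdr\'e, V.~P\'erez-Abreu, and D.~Surgailis. Interpolation, correlation identities, and inequalities for infinitely divisible variables. \emph{J. Fourier Anal. Appl.}, 4:651--668, 1998.
\bibitem{BP} J.-C. Breton and N.~Privault. Wasserstein distance estimates for jump-diffusion processes. \emph{Stochastic Process. Appl.}, 172:104334, 2024.
\bibitem{Last} G.~Last. Perturbation analysis of Poisson processes. \emph{Bernoulli}, 20:486--513, 2014.
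\bibitem{MR} E.~Mariucci and M.~Rei{\ss}. Wasserstein and total variation distance between marginals of L\'evy processes. \emph{Electron. J. Stat.}, 12:2482--2514, 2018.
\bibitem{Knopova} V.~Knopova. Weak error of approximation of a L\'evy-type process using dynamic cutting. Preprint, 2026. arXiv:2611.21231.
\bibitem{HW} P.~Hartman and A.~Wintner. On the infinitesimal generators of integral convolutions. \emph{Amer. J. Math.}, 64:273--298, 1942.
\bibitem{KS} V.~Knopova and R.~L. Schilling. A note on the existence of transition probability densities of L\'evy processes. \emph{Forum Math.}, 25:125--149, 2013. arXiv:1003.1419.
\bibitem{AP} J.~Angst and G.~Poly. A weak Cram\'er condition and application to Edgeworth expansions. \emph{Electron. J. Probab.}, 22, 2017.
\bibitem{Bobkov} S.~G. Bobkov. Central limit theorem and Diophantine approximations. \emph{J. Theoret. Probab.}, 31:2390--2411, 2018. arXiv:1706.09643.
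\bibitem{TV} T.~Tao and V.~Vu. Inverse Littlewood--Offord theorems and the condition number of random discrete matrices. \emph{Ann. of Math.}, 169:595--632, 2009.
\bibitem{KM} D.~Y. Kleinbock and G.~A. Margulis. Flows on homogeneous spaces and Diophantine approximation on manifolds. \emph{Ann. of Math.}, 148:339--360, 1998.
\bibitem{Danskin} J.~M. Danskin. The theory of max-min, with applications. \emph{SIAM J. Appl. Math.}, 14:641--664, 1966.
\bibitem{EG} L.~C. Evans and W.~Gangbo. Differential equations methods for the Monge--Kantorovich mass transfer problem. \emph{Mem. Amer. Math. Soc.}, 137(653), 1999.
\bibitem{SSW} R.~L. Schilling, P.~Sztonyk, and J.~Wang. Coupling property and gradient estimates of L\'evy processes via the symbol. \emph{Bernoulli}, 18:1128--1149, 2012.
\end{thebibliography}
\endgroup
\end{document}
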